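\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dir}{\mathcal D}
\newcommand{\zero}{\mathbf 0}
\newcommand{\thetab}{\theta_{\mathrm b}}

\title{The $k$-neighbor percolation probability increases with the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Xiang and Zou recently bounded the $2$-neighbor percolation probability on
$\Z^d$, $d\ge3$, from below by a positive constant. Jahnel, K\"oppl, Lodewijks and
T\'obi\'as had conjectured that the $k$-neighbor percolation probability is monotone
in $d$ throughout the range $2\le k\le d$. We prove this conjecture, with strict
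inequality. We also find the exact rate at which the probability tends to one.
For $k=2$ it equals $1-(1+o(1))/(8d^6)$.
\end{abstract}

\section{The model and the results}

Let $\Dir_d=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\Z^d$, and let
$1\le k\le 2d$. In $k$-neighbor lattice percolation the vertices $x\in\Z^d$ receive
independent uniform $k$-subsets $S_x\subseteq\Dir_d$, and $x$ sends an arrow to every
point of $x+S_x$. The model is due to Jahnel, K\"oppl, Lodewijks and T\'obi\'as (2025)
\cite{JKLT}, who proposed it as a lattice version of the nearest-neighbor graphs of
H\"aggstr\"om and Meester (1996) \cite{HM}. Let $C$ be the set of vertices that can be
reached from the origin $\zero$ along arrows, and put
\[
 \theta^+(k,d)=\PP(|C|=\infty),\qquad \phi(k,d)=1-\theta^+(k,d).
\]

It is shown in \cite{JKLT} that $\theta^+(1,d)=0$, and that $\theta^+(k,d)=1$ for $k>d$.
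For the remaining range, Conjecture 3.1 there asserts that $\theta^+(2,d)>0$, and
Conjecture 3.2 asserts that
\[
 \theta^+(k,d+1)\ge\theta^+(k,d),\qquad 2\le k\le d.
\]
The first conjecture was proved for $d=2$ by Coupier, Henry, Jahnel and K\"oppl (2026)
\cite{CHJK}, and for large $d$ by B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and
T\'obi\'as (2026) \cite{BJ}. Liu, Xiang and Zou (2026) \cite{LXZ} completed its proof
by showing that
\begin{equation}\label{eq:LXZ}
 \theta^+(2,d)\ge\thetab(11/20,2)>0,\qquad d\ge3,
\end{equation}
where $\thetab(p,d)$ is the percolation probability of Bernoulli bond percolation on
$\Z^d$. Toward the second conjecture we know only of the diagonal inequality
$\theta^+(k+1,d+1)\ge\theta^+(k,d)$ from \cite{JKLT}. Our main result settles it.

\begin{theorem}\label{thm:main}
For all integers $2\le k\le d$,
\[
 \theta^+(k,d+1)>\theta^+(k,d).
\]
\end{theorem}

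In particular $0<\theta^+(2,2)<\theta^+(2,3)<\cdots$, and the best constant in
\eqref{eq:LXZ} is $\theta^+(2,3)$. Our second result replaces the constant by the true
asymptotics. A \emph{$k$-cube} is the vertex set of a $k$-dimensional unit cube of
$\Z^d$. The probability that $C$ is a $k$-cube is
\[
 L(k,d)=2^k\binom dk\binom{2d}k^{-2^k}.
\]

\begin{theorem}\label{thm:asym}
For every fixed $k\ge2$, as $d\to\infty$,
\[
 L(k,d)\le 1-\theta^+(k,d)\le\bigl(1+O(d^{-k-1})\bigr)L(k,d).
\]
In particular, $\displaystyle\theta^+(2,d)=1-\frac{2(d-1)}{d^3(2d-1)^4}+O(d^{-9})$.
\end{theorem}

We start from the first-entrance exploration of fibers and the transformation $G$ of
\cite{LXZ}. The obstacle, already noted in \cite{JKLT}, is that a fiber may have fewer
than $k$ exit directions. For $k=2$ we remove this defect by a differential inequality
in the style of Aizenman and Grimmett (1991) \cite{AG}, working in the threshold
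representation of Kempe, Kleinberg and Tardos (2003) \cite{KKT}. The cost of the
removal is recovered from a classical power inequality \cite[Theorem 2.38]{Gr}.

For $k\ge3$ the mechanism is different. A change of measure shows that only finite
clusters extending in many coordinates can spoil monotonicity. We bound these by an
inequality for subsets of the hypercube and a planar Peierls sum. Finitely many small
pairs $(k,d)$ require the evaluation of explicit expressions, whose values we record.
The quoted results needed for Theorem \ref{thm:asym} are stated in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm:main}}

We write $\deg_V y$ for the number of lattice neighbors of $y$ in $V$. A set
\emph{spans} a coordinate if that coordinate is not constant on it.

\subsection{Exploring coordinate fibers}

Fix $k,d$ and put $D=\binom{2d}k$. For $0\le j\le d$ let $\pi_j:\Z^d\to\Z^{d-j}$ erase
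the last $j$ coordinates. The sets $\{y\}\times\Z^j$ are the \emph{$j$-fibers}, and the
directions in $\Dir_{d-j}$ are \emph{horizontal}. Let $W_j\subseteq\Dir_{d-j}$ consist of
the horizontal directions chosen by vertices that can be reached from $\zero$ inside
its $j$-fiber. The law of $W_j$ is invariant under permutations of $\Dir_{d-j}$, so we
may define
\[
 \zeta_j(r)=\PP(W_j\subseteq B),\qquad B\subseteq\Dir_{d-j},\ |B|=r.
\]
Thus $\zeta_0(r)=\binom rk/D$. Clearly $\zeta_j(r)$ is nondecreasing in $r$ and
nonincreasing in $k$. It is nondecreasing in $j$, because
$W_j\subseteq\Dir_{d-j-1}$ implies $W_{j+1}=W_j$. The next two lemmas adapt
\cite[Lemmas 2.1--2.3]{LXZ}.

\begin{lemma}[First entrances]\label{lem:entrance}
There are independent copies $(X_y)_{y\in\Z^{d-j}}$ of $W_j$ such that
$y+X_y\subseteq\pi_jC$ for all $y\in\pi_jC$. Consequently, for finite sets
$V'\subseteq V\subseteq\Z^{d-j}$,
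\begin{equation}\label{eq:product}
 \PP(V'\subseteq\pi_jC\subseteq V)\le\prod_{y\in V'}\zeta_j(\deg_Vy).
\end{equation}
\end{lemma}

\begin{proof}
Explore $C$ breadth first, and reveal a whole fiber when it is first entered. Shift its
environment so that the entrance point becomes $(y,\zero)$. The next fiber and its
entrance point are determined by the fibers already revealed. Hence, after any finite
number of shifts, the fiber environments still have their original product law. Each
fiber is shifted at most once, so the same holds in the limit. Let $X_y$ be the analogue
of $W_j$ at $(y,\zero)$ in the limiting environment.
\end{proof}

For $0\le c\le b\le a<1$ put $t=b/(1-a+b)$ and
\[
 G(a,b,c)=(1-t)^2c+2t(1-t)b+t^2a=\frac{c(1-a)^2+(2-a)b^2}{(1-a+b)^2}.
\]
The first expression is nondecreasing in $a,b,c,t$, and $t$ is nondecreasing in $a,b$.
So $G$ is nondecreasing. The second gives $G(a,b,c)\le c+K(a)b^2$, where
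$K(a)=(2-a)/(1-a)^2$ is increasing.

\begin{lemma}[Fiber recursion]\label{lem:rec}
For $j\ge1$ and $r<2(d-j)$,
\begin{equation}\label{eq:rec}
 \zeta_j(r)\le G\bigl(\zeta_{j-1}(r+2),\zeta_{j-1}(r+1),\zeta_{j-1}(r)\bigr),
\end{equation}
with equality if $j=1$. In particular,
\begin{equation}\label{eq:sum}
 \zeta_j(r)\le\zeta_0(r)+\sum_{i<j}K\bigl(\zeta_i(r+2)\bigr)\zeta_i(r+1)^2.
\end{equation}
\end{lemma}

\begin{proof}
Call the three arguments $a,b,c$. A $j$-fiber is a line of $(j-1)$-fibers. Exploring it
as above attaches independent copies of $W_{j-1}$ to the points of this line. The set
$W_j$ contains all horizontal directions found by following these copies along the
line, and nothing else if $j=1$. Fix $B$ with $|B|=r$. The probability $t$ that a newly
entered half-line contributes only directions in $B$ solves $t=b+(a-b)t$. Splitting
according to the half-lines entered from the starting point gives
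$c+2(b-c)t+(a-2b+c)t^2=G(a,b,c)$.
\end{proof}

\subsection{Thresholds and the removal of single exits}

Let $q=2d\ge4$. Give the vertices of $\Z^d$ independent thresholds
$\tau_x\in\{0,\dots,q\}$. We say that $\tau_x$ has law $f=(f_0,\dots,f_q)$ if
$\PP(\tau_x\le r)=f_r$. A finite set $U$ is \emph{stable} if $\deg_Ux\ge\tau_x$ for all
$x\in U$. Finite unions of stable sets are stable. Let $F$ be the union of all stable
sets, and let $F_x$ be that union after $\tau_x$ is reset to $0$. Both decrease as the
thresholds increase. The variable $\rho_x=\deg_{F_x}x$ is independent of $\tau_x$, and
$x\in F$ if and only if $\tau_x\le\rho_x$.

\begin{lemma}[Threshold representation, after \cite{KKT}]\label{lem:threshold}
Let $X_x\subseteq\Dir_d$ be independent, with
$\PP(X_x\subseteq B)=\PP(\tau_x\le|B|)$ for all $x$ and $B$. The union of all finite sets
$U$ such that $x+X_x\subseteq U$ for every $x\in U$ has the same law as $F$.
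\end{lemma}

\begin{proof}
Start with $U$ equal to a box and sweep through it repeatedly. Delete $x$ when it fails
the test $x+X_x\subseteq U$ in the first model, or $\tau_x\le\deg_Ux$ in the second.
Given the past, a vertex of degree $r'$ that last passed with degree $r$ passes with
probability $\PP(\tau_x\le r')/\PP(\tau_x\le r)$ in both models (take $r=q$ for its first
test). So the final sets have the same law. They are the largest subsets of the box
with the respective properties. Now let the box grow.
\end{proof}

\begin{lemma}[Power inequality, after {\cite[Theorem 2.38]{Gr}}]\label{lem:power}
Let $\alpha\ge1$ and $f_r\le u_r^\alpha$ for all $r$. For thresholds with common law $f$,
respectively $u$, and finite $A$, we have
$\PP_f(A\subseteq F_\zero)\le\PP_u(A\subseteq F_\zero)^\alpha$.
\end{lemma}

\begin{proof}
Write a threshold of law $u$ as a nondecreasing function of a uniform $t\in[0,1]$.
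Giving $t$ the density $\alpha t^{\alpha-1}$ produces the law $(u_r^\alpha)$. For
nonincreasing $h\ge0$ we have $th(t)\le\int_0^th$, and so
$\int_0^1h^\alpha\alpha t^{\alpha-1}dt\le(\int_0^1h)^\alpha$. Apply this at each vertex of a
box in turn, and let the box grow.
\end{proof}

Let $v$ be a law with $v_0=0$. Put $g_r(s)=\EE\,v_{r+Y}$, where $Y$ is binomial with
parameters $q-r$ and $s$. Then $g_r(s)$ is nondecreasing in $r$ and $s$, and
\begin{equation}\label{eq:gdot}
 (1-s)g_r'=(q-r)(g_{r+1}-g_r),\qquad r<q.
\end{equation}
Call $p\in(0,1)$ \emph{admissible} if $(q-1)g_2(p)<1$ and
\[
 I(p):=\int_0^p\frac{1-(q-1)g_2(s)}{(1-s)^{q-1}}\,ds\ge v_1.
\]

\begin{lemma}[Removing threshold one]\label{lem:leaf}
Let $p$ be admissible. Write $g_r=g_r(p)$, $f=(0,0,g_2,\dots,g_q)$,
$R_r=\PP_f(\rho_\zero=r)$, and
\[
 g_r^*=g_r+\frac{(g_1-g_0)(q-r)g_{r+1}}{1-(q-1)g_2}\quad(2\le r<q),\qquad g_q^*=1.
\]
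Then $\PP_v(\zero\in F)\le g_0(R_0+R_1)+\sum_{r\ge2}g_r^*R_r$.
\end{lemma}

\begin{proof}
First allow only stable subsets of a fixed box containing $\zero$. Let
$\epsilon(s)=(1-s)^{q-2}(v_1-I(s))$. This function decreases from $v_1$ to $0$ on an
interval $[0,s_0]$ with $s_0\le p$, and
\begin{equation}\label{eq:edot}
 -(1-s)\epsilon'=1-\epsilon-(q-1)(g_2(s)-\epsilon).
\end{equation}
For $s\le s_0$ give the origin the law $g(s)$ and all other vertices the law
$(0,\epsilon(s),g_2(s),\dots,g_q(s))$. Let $\Phi(s)=\PP(\zero\in F)$.

Call $a$ \emph{$r$-pivotal} if $\zero\in F$ holds when $\tau_a=r$ and fails when
$\tau_a=r+1$. This event is independent of $\tau_a$. It implies that, when $\tau_a=r$, the
vertex $a$ lies in $F$ and has degree exactly $r$ there. In particular no $a\ne\zero$ is
$0$-pivotal. The derivative of $\Phi$ with respect to $\PP(\tau_a\le r)$ is the
probability that $a$ is $r$-pivotal. Hence $\Phi'=H+\epsilon'N$, where $N$ is the expected
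number of $1$-pivotal vertices $a\ne\zero$, and $H$ collects the terms containing some $g_r'$.

Suppose that $a\ne\zero$ is $1$-pivotal and $\tau_a\ge2$, so that $\zero\notin F$. Let $F'$
be the largest stable set after lowering $\tau_a$ to $1$, and let $b$ be the only
neighbor of $a$ in $F'$. The set $F'\setminus\{a\}$ contains $\zero$, and it becomes stable
for the original thresholds once $\tau_b$ is lowered by one. So $b$ is $r$-pivotal with
$r=\tau_b-1$. Let $F''$ be the largest stable set after lowering only $\tau_b$ by one.
Since $b\in F'$, the set $F'\cup F''$ is stable for the thresholds that define $F'$.
Thus $F''\subseteq F'$, and $\tau_a\ge2$ forces $a\notin F''$. As $\deg_{F''}b=r$, each $b$
arises from at most $q-r$ vertices $a$. Taking expectations and using \eqref{eq:gdot},
\begin{align*}
 (1-\epsilon)N&\le\sum_{b}\sum_{r<q}(q-r)\PP(\tau_b=r+1)\PP(b\text{ is $r$-pivotal})\\
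 &=(1-s)H+(q-1)(g_2(s)-\epsilon)N.
\end{align*}
By \eqref{eq:edot} this says that $\Phi'\ge0$. Replace $g(s_0)$ by the larger $g(p)$ and let
the box grow. We obtain
\begin{equation}\label{eq:stage}
 \PP_v(\zero\in F)\le\sum_{r\ge0}g_rR_r.
\end{equation}

Now give every vertex of $\Z^d$ the law $f$. Suppose that $\rho_\zero=1$, and let $b$ be
the neighbor of $\zero$ in $F_\zero$. Since $b\in F_\zero$, we have $F_b\subseteq F_\zero$, and
then $\tau_\zero\ge2$ gives $\zero\notin F_b$. Deleting $\zero$ from $F_\zero$ affects only
the degree of $b$, so $F_b=F_\zero\setminus\{\zero\}$. Hence $\tau_b\le\rho_b+1$. By
translation invariance,
\[
 R_1\le\sum_{b\in\Dir_d}\PP_f(\zero\notin F_b,\ \tau_b\le\rho_b+1)
 =\sum_{1\le r<q}(q-r)g_{r+1}R_r.
\]
Solve for $R_1$ and use the result to bound the part $(g_1-g_0)R_1$ of \eqref{eq:stage}.
\end{proof}

\subsection{The comparison for $k=2$}

Keep $q=2d$ and put $u_r=\binom r2/\binom q2$ and $\omega=(q-2)/(q-1)$. The two arrows at
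the origin are perpendicular with probability $\omega$. Applying Lemma
\ref{lem:threshold} with these arrows erased gives
\begin{equation}\label{eq:phi2}
 \phi(2,d)=\omega\psi+(1-\omega)\psi',\qquad
 \psi=\PP_u(e_1,e_2\in F_\zero),\quad\psi'=\PP_u(e_1,-e_1\in F_\zero).
\end{equation}
Let $v_r$ be $\zeta_1(r)$ for the $2$-neighbor model on $\Z^{d+1}$, for which
$D=\binom{q+2}2$. By Lemmas \ref{lem:entrance}--\ref{lem:threshold},
\begin{equation}\label{eq:v}
 \phi(2,d+1)\le\PP_v(\zero\in F),\qquad
 v_r=\frac{\binom r2+2rt_r+t_r^2}D,\quad t_r=\frac{\binom{r+1}2}{D-r-1}.
\end{equation}

\begin{lemma}[Choice of parameters]\label{lem:param}
For this $v$ there are an admissible $p$ and numbers $\alpha>1$, $\delta\ge0$ and
$0<\ell\le\psi$, with $\delta=0$ if $q\ge6$, such that, writing $\eta=g_0/\omega$,
\begin{enumerate}
\item[(a)] $g_r\le u_r^\alpha$ for $r\ge2$;
\item[(b)] $g_2^*\le(1+\delta)u_2$, and $g_r^*\le u_r$ for $r\ge3$;
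\item[(c)] $(1+\delta)\ell^\alpha+\eta<\ell$ and $\delta+\eta<1-1/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $q=4$.} Here $v=(0,\frac9{845},\frac{11}{80},\frac{53}{121},1)$. Take
\[
 p=0.0183,\qquad\alpha=1.064,\qquad\delta=0.055,\qquad\ell=1.55/216.
\]
For $s\le p$ we have $1-3g_2(s)\ge0.5875-1.804s-0.785s^2\ge0.585(1-s)^3$. Since
$0.585p>v_1$, the value $p$ is admissible. Substitution gives
\[
 g_0<0.00102,\qquad g_1-g_0<0.0168,\qquad g_2<0.1486<6^{-\alpha},\qquad g_3<0.4484<2^{-\alpha}.
\]
Hence $g_2^*<0.1758$, $g_3^*<0.48$ and $\eta<0.00153$. Also $\ell^{\alpha-1}<0.73$, and
(a)--(c) follow.

It remains to show that $\psi\ge\ell$. Set $\tau_\zero=0$. The square $\{0,1\}^2$ is stable
with probability $6^{-3}$. Four six-vertex rectangles contain it. The probability that
such a rectangle is stable while the square is not equals $\frac29\,6^{-3}$ for the two
rectangles with a corner at $\zero$, and $\frac1{18}\,6^{-3}$ for the other two. Three
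pairs of these four events intersect, each with probability $6^{-3}/648$. So
$216\psi\ge1+\frac49+\frac19-\frac1{216}>1.55$.

\emph{The case $q\ge6$.} Put
\[
 \gamma=\frac4{q^2+7q+3},\qquad\gamma'=\frac4{(q+4)^2},\qquad
 p=\begin{cases}1/250,&q=6,\\ 8/(q^3(q+3)),&q\ge8.\end{cases}
\]
By \eqref{eq:v}, for $2\le r\le q$,
\[
 \frac{v_r}{u_r}=\frac{\binom q2}D\Bigl[1+\frac{r(r+1)}{r-1}
 \Bigl(\frac2{D-r-1}+\frac{r+1}{2(D-r-1)^2}\Bigr)\Bigr].
\]
The two factors depending on $r$ are positive, nondecreasing and convex on these
integers. So $v_r/u_r$ is convex. It equals $1$ at $r=q$, and
\[
 \frac{1-v_2/u_2}{q-2}=\frac{2(2q^4+5q^3-6q^2+7q-8)}{(q^2+3q+2)(q^2+3q-4)^2}\ge\gamma.
\]
The last inequality reduces to $q^5-7q^4-2q^3+131q^2-35q-88\ge0$, which holds for $q=6$
and for $q\ge8$. Therefore $v_r\le u_r(1-\gamma(q-r))$ for $r\ge2$.

For the binomial variable $Y$ in the definition of $g_r$ we have $\PP(Y=0)\ge1-qp$ and
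$\EE\binom{r+Y}2=\binom r2+r(q-r)p+\binom{q-r}2p^2$. Hence, for $r\ge2$,
\begin{equation}\label{eq:gbound}
 \frac{g_r}{u_r}\le1-(q-r)\bigl[\gamma(1-qp)-p(2+qp/2)\bigr]\le1-\gamma'(q-r).
\end{equation}
For $q=6$ the second step is a substitution. For $q\ge8$ the bracket is at least
$\gamma-2.3p$, while
$(\gamma-\gamma')/p=\frac{q+13}2\cdot\frac{q(q+3)}{q^2+7q+3}\cdot\frac{q^2}{(q+4)^2}>3$.

For $q\ge8$,
\[
 v_1=\frac{2D-3}{D(D-2)^2}\le\frac8{q(q+3)(q^2+3q-2)}\le p\Bigl(1-\frac2q\Bigr)
 \le p\bigl(1-(q-1)g_2\bigr).
\]
For $q=6$, \eqref{eq:gbound} gives $p(1-5g_2)\ge0.00288>53/18928=v_1$. So $p$ is
admissible. In both cases $g_1\le v_1+2p/q+p^2\le1.1p$. Since $u_{r+1}\le3u_r$ and
$1-(q-1)g_2\ge2/3$, we get $g_r^*-g_r\le5p(q-r)u_r$. As $5p\le\gamma'$, (b) follows.

Define $\alpha$ by $u_2^{\alpha-1}=e^{-\gamma'(q-2)}$. Log-concavity gives
$u_r\ge u_2^{(q-r)/(q-2)}$, so \eqref{eq:gbound} implies (a). Take $\ell=u_2^3$. The unit
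square containing $\zero,e_1,e_2$ shows that $\psi\ge\ell$. With
$y=3\gamma'(q-2)\le1/2$ we have
\[
 1-\ell^{\alpha-1}=1-e^{-y}\ge0.78y.
\]
Next, $g_0\le qpv_1+p^2$. For $q=6$ this gives $\eta/(\ell y)<0.74$. For $q\ge8$ it gives
$g_0\le(q-1)p^2$, and so
\[
 \frac\eta{\ell y}\le\frac23\Bigl(\frac{(q-1)^2}{q(q-2)}\Bigr)^2
 \frac{(q-1)(q+4)}{q(q+3)}\,\frac{q+4}{q+3}
 \le\frac23\Bigl(\frac{49}{48}\Bigr)^2\frac{12}{11}<0.76.
\]
Thus $\eta<\ell-\ell^\alpha\le1-1/\alpha$, the last step by Young's inequality. This is (c).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} for $k=2$]
Let $\xi,\xi'$ be defined like $\psi,\psi'$, but with the law $f$ of Lemma \ref{lem:leaf}.
By (a) and Lemma \ref{lem:power}, $\xi\le\psi^\alpha$ and $\xi'\le(\psi')^\alpha$. Also
\[
 R_0+R_1\le1-\xi,\qquad\sum_ru_rR_r=\omega\xi+(1-\omega)\xi'.
\]
If $q=4$, the complement in $\Dir_2$ of a pair $A$ is a pair of the same type. The event
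$F_\zero\cap\Dir_2=A$ implies the decreasing event $A\subseteq F_\zero$ and the increasing
event $\Dir_2\setminus A\not\subseteq F_\zero$. So Harris' inequality \cite{Ha} gives
$u_2R_2\le\omega\xi(1-\xi)+(1-\omega)\xi'(1-\xi')$. For every $q$, Lemma \ref{lem:leaf} and
(b) now yield
\[
 \phi(2,d+1)\le\omega\bigl[\xi+(1-\xi)(\delta\xi+\eta)\bigr]
 +(1-\omega)\bigl[\xi'+\delta\xi'(1-\xi')\bigr].
\]
The second bracket is at most $(\xi')^{1-\delta}\le(\xi')^{1/\alpha}\le\psi'$. The first is
increasing in $\xi$, so we may replace $\xi$ by $t=\psi^\alpha$. We have $\psi<1$ because
$\theta^+(2,d)>0$ by \cite{CHJK,LXZ}. Hence $t\in[\ell^\alpha,1)$. The first bracket is then
smaller than $\psi=t^{1/\alpha}$ provided that
\[
 \frac{1-t^{1/\alpha}}{1-t}+\delta t+\eta<1.
\]
The fraction equals $\alpha^{-1}\int_0^1(1-s+st)^{1/\alpha-1}ds$, so the left side is convex
in $t$. By (c) it is below $1$ at $t=\ell^\alpha$ and in the limit $t\to1$. Comparing with
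\eqref{eq:phi2}, we get $\phi(2,d+1)<\phi(2,d)$.
\end{proof}

\subsection{Bounds for higher-dimensional fibers}

We return to general $k,d$, with $D=\binom{2d}k$.

\begin{lemma}[At least $k$ allowed directions]\label{lem:apriori}
If $2\le k\le r\le2(d-j)$, then
\begin{equation}\label{eq:P1}
 \zeta_j(r)\le\binom rk\Big/\binom{2d-2j}k.
\end{equation}
If moreover $k\ge3$ and $m=2d-2j-r-2\ge1$, then
\begin{equation}\label{eq:P2}
 \zeta_j(r)\le\frac{\binom rk}{D-\binom{2j+r+2}k+\binom{r+2}k}
 \le\binom rk\frac{\Lambda(m)}D,\qquad\Lambda(m)=\frac{2d}{km}+\frac{k-1}k.
\end{equation}
\end{lemma}

For $k=2$, \eqref{eq:P1} is essentially \cite[Lemma 2.5]{LXZ}.

\begin{proof}
For $r\ge k$ and $A>\binom{r+2}k$, substitution gives
\[
 G\Bigl(\tfrac1A\tbinom{r+2}k,\tfrac1A\tbinom{r+1}k,\tfrac1A\tbinom rk\Bigr)
 =\tfrac1A\tbinom rk\,\Gamma_r,\qquad\Gamma_r=1+2z+\nu z^2,
\]
where
\[
 z=\frac{B_r}{A-\binom{r+1}{k-1}},\qquad
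 B_r=\binom{r+1}{k-1}\frac{r-k+2}{r-k+1},\qquad
 \nu=\frac{(k-1)(r-k+1)}{k(r-k+2)}<1.
\]
Since $B_{r+1}/B_r=(r+2)(r-k+1)/(r-k+2)^2\ge1$, the factor $\Gamma_r$ is nondecreasing
in $r$. Take $q=2d-2j$ and $A=\binom{q+2}k$. For $r\le q$ we then have
$\Gamma_r\le\Gamma_q=A/\binom qk$. So \eqref{eq:P1} follows from \eqref{eq:rec} by induction
on $j$.

If $A>2B_r$, then $\Gamma_r\le(1+z)^2\le A^2/(A-B_r)^2\le A/(A-2B_r)$. For $k\ge3$ and
$n=r-k+1$,
\[
 \binom{r+4}k-\binom{r+2}k=\binom{r+2}{k-1}+\binom{r+3}{k-1}
 \ge\binom{r+1}{k-1}\frac{2(n+4)^2}{(n+2)(n+3)}\ge2B_r.
\]
Let $A_j(r)$ be the first denominator in \eqref{eq:P2}. It is nonincreasing in $r$, and
the last display gives $A_{j-1}(r+2)-2B_r\ge A_j(r)$. Induction on $j$, with
$A=A_{j-1}(r+2)$, proves the first inequality in \eqref{eq:P2}. For the second, put
$s=m/(2d)$ and use $\binom{2d-m}k/D\le(1-s)^k\le(1-s)/(1+(k-1)s)$.
\end{proof}

For a sum with at most $d^2/16$ terms, Minkowski's inequality gives
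\begin{equation}\label{eq:mink}
 \sum_m\Lambda(m)^2\le d^2\Bigl(\frac2k\Bigl(\sum_mm^{-2}\Bigr)^{1/2}+\frac{k-1}{4k}\Bigr)^2.
\end{equation}
This covers $d-4$ terms always, and $d-3$ terms when $d\ge12$.

\begin{lemma}[Fewer than $k$ allowed directions]\label{lem:tree}
Put $h_0=1$ and $h_s=(2^s-1)h_{s-1}^2$. Let $1\le s\le k$ and $k-s<2(d-j)$. Suppose that
$\zeta_i(k)\le x$ for $i\le j-s$, and that $\zeta_i(r)\le1/14$ whenever
$k-s+2\le r\le k+1$ and $i+r\le j+k-s+1$. Then
\[
 \zeta_j(k-s)\le\frac x{h_s}\Bigl(\frac94\Bigl(j-\frac{s-1}2\Bigr)_+x\Bigr)^{2^s-1}.
\]
\end{lemma}

\begin{proof}
Since $K(1/14)<9/4$, \eqref{eq:sum} gives
$\zeta_j(k-s)\le\frac94\sum_{i<j}\zeta_i(k-s+1)^2$. This proves the case $s=1$. For $s\ge2$
the hypotheses pass to $(i,s-1)$ for each $i<j$. Conclude by induction, using the
convexity bound $\sum_{i<j}(i-c)_+^n\le(j-\frac12-c)_+^{n+1}/(n+1)$ with $n=2^s-2$ and
$c=(s-2)/2$.
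\end{proof}

\subsection{Clusters spanning $k+1$ coordinates}

For the rest of this section $k\ge3$ and $d\ge k+1$, and we compare $d$ with $d-1$. Put
\[
 E=\binom{2d-2}k,\qquad\rho=D/E,\qquad T=L(k,d-1)-L(k,d).
\]
Let $\Delta$ be the probability that $C\subseteq\Z^d$ is finite and spans each of the
first $k+1$ coordinates.

\begin{lemma}[Change of dimension]\label{lem:change}
$\phi(k,d-1)-\phi(k,d)\ge T-\Delta$.
\end{lemma}

\begin{proof}
Let $J$ be the number of coordinates spanned by $C$. A finite cluster with $n$ vertices
and prescribed arrows has probability $D^{-n}$ in dimension $d$. If it lies in
$\Z^{d-1}$, it has probability $E^{-n}$ in dimension $d-1$. By symmetry of the coordinates,
\[
 \phi(k,d-1)-\phi(k,d)=\EE\bigl[(1-J/d)\rho^{|C|}-1;\ |C|<\infty\bigr].
\]
The $k$-cubes contribute exactly $T$. For any other cluster, draw $k+1$ distinct
coordinates uniformly in succession. If one of them is not spanned, then either the
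first is not spanned, or the first is spanned and a later one is not. Hence
\[
 1-\frac{\binom J{k+1}}{\binom d{k+1}}
 \le\Bigl(1-\frac Jd\Bigr)\Bigl(1+\frac{kJ}{d-1}\Bigr)\le\Bigl(1-\frac Jd\Bigr)\rho^{|C|},
\]
because $\rho\ge1+k/(d-1)$ and $|C|\ge J$. Finally,
$\EE[\binom J{k+1}/\binom d{k+1};\,|C|<\infty]=\Delta$.
\end{proof}

Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the contribution of clusters on which
each of the first $k+1$ coordinates takes exactly two values.

\begin{lemma}[Subsets of the hypercube]\label{lem:cube}
If $V\subseteq\{0,1\}^m$ spans all $m$ coordinates, then
\[
 \sum_{y\in V}\bigl(2^{m-\deg_Vy}+1\bigr)\ge2^{m+1}.
\]
\end{lemma}

\begin{proof}
Call $y\in V$ a sink for $z\in\{0,1\}^m$ if no neighbor of $y$ in $V$ is closer to $z$.
Each $y$ is a sink for exactly $2^{m-\deg_Vy}$ points $z$. Every $z$ has a sink $y$. If
$z\notin V$, then $y_i\ne z_i$ for some $i$. Start from a point of $V$ with $i$th coordinate
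$z_i$, and step toward $z$ inside $V$ as long as possible. The $i$th coordinate never
changes, so we reach a second sink. Thus
$\sum_y2^{m-\deg_Vy}\ge|V|+2(2^m-|V|)$.
\end{proof}

\begin{lemma}[Two layers]\label{lem:two}
Let $j=d-k-1$ and $0<w\le1$. If $\zeta_j(k+1)\le w^2$, $\zeta_j(k)\le w^3$ and
$\frac94j\zeta_j(k)\le w^2$, then $\Delta_1\le2^{k+1}(2w^2)^{2^{k+1}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:P1}, $\zeta_j(k+1)\le1/14$, so Lemma \ref{lem:tree} applies with
$x=\zeta_j(k)$. With the hypotheses it gives $\zeta_j(k+1-i)\le w^{2^i+1}$ for
$0\le i\le k+1$. The set $\pi_jC$ is a spanning subset of one of the $2^{k+1}$ unit cubes
at the origin of $\Z^{k+1}$. Each cube has $2^{2^{k+1}}$ subsets. By \eqref{eq:product} and
Lemma \ref{lem:cube}, each spanning one occurs with probability at most $w^{2^{k+2}}$.
\end{proof}

\begin{lemma}[Three or more layers]\label{lem:three}
Suppose that $\zeta_{d-2}(3)\le\beta$ and $\zeta_{d-2}(2)\le\beta^2$, where $\beta\le1/16$ and
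$12(d-3)\beta\le1$. Then
\[
 \Delta_2\le\Bigl\lceil\frac{k+1}2\Bigr\rceil(24+28000\beta^2)\beta^{10}.
\]
\end{lemma}

\begin{proof}
Since $\zeta_0(2)=0$, \eqref{eq:sum} gives $\zeta_{d-2}(1)\le\frac94(d-3)\beta^4\le\beta^3/5$.
Cover the $k+1$ coordinates by $\lceil(k+1)/2\rceil$ pairs. By symmetry it suffices to
bound the probability that $\pi_{d-2}C$ is finite, spans both coordinates, and takes at
least three values in one of them.

Let $V$ be the complement of the infinite component of $\Z^2\setminus\pi_{d-2}C$. Its edge
boundary is dual to a self-avoiding polygon of even length $n\ge10$. Every vertex of $V$
with a neighbor outside $V$ belongs to $\pi_{d-2}C$. By \eqref{eq:product}, a given $V$ has
probability at most $\beta^n5^{-l}$, where $l$ counts its vertices of degree one.

If $n=10$, then $V$ has a $3\times2$ bounding box, in one of two orientations. It is the
whole box, one of four pentominoes with $l=1$, or one of eight tetrominoes with $l\ge2$.
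Counting positions of the origin, these contribute at most
$2(6+20/5+32/25)\beta^{10}\le24\beta^{10}$.

If $n\ge12$, trace the polygon from the lowest of its leftmost vertices, starting to the
right. The first and last steps are forced, and the next-to-last has two choices. Of the
other steps, the first $n-7$ have at most three choices each. The final four form a
self-avoiding path between prescribed points, and there are at most six such paths. So
there are at most $4\cdot3^{n-6}$ shapes, each enclosing at most $n^2/16$ vertices. For
$\beta\le1/16$, the sum of $\frac{n^2}4\,3^{n-6}\beta^n$ over even $n\ge12$ is at most
$28000\beta^{12}$.
\end{proof}

\subsection{The comparison for $k\ge3$}

By Lemma \ref{lem:change} it remains to prove that $\Delta<T$. For small $d$ we iterate
\eqref{eq:rec}, starting from $\zeta_0(r)=\binom rk/D$. This gives the following upper bounds.
\begin{equation}\label{eq:table}
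\begin{array}{ll|cccccccc}
 &d&4&5&6&7&8&9&10&11\\\hline
 k=3:&D\zeta_{d-4}(3)&1&1.22&1.27&1.25&1.22&1.18&1.16&1.14\\
 &D\zeta_{d-3}(3)&1.50&1.59&1.49&1.38&1.29&1.23&1.19&1.16\\
 &D\zeta_{d-2}(3)&3.46&2.62&1.92&1.56&1.39&1.28&1.22&1.18\\\hline
 k=4:&D\zeta_{d-3}(4)&&1.60&1.35&1.21&1.14&&&
\end{array}
\end{equation}
For larger $d$ we use \eqref{eq:sum}. There the argument of $K$ is bounded by
\eqref{eq:P1}, and the sums of squares by \eqref{eq:P2} and \eqref{eq:mink}.

\begin{proof}[\bf Proof of Theorem \ref{thm:main} for $k=3$]
The first bound in \eqref{eq:P2} gives $\zeta_{d-4}(4)\le1/((d-1)^2+5)$. For $d\ge12$ we
have $D\ge2024$ and $d^2/D\le18/253$. We then obtain successively
\begin{align*}
 D\zeta_{d-4}(3)&\le1+16K(\tfrac1{12})\cdot0.1887\,d^2/D\le1.49&&(m=4,6,\dots),\\
 D\zeta_{d-3}(3)&\le1.49+K(\tfrac5{28})D/((d-1)^2+5)^2\le1.84,\\
 D\zeta_{d-3}(4)&\le4+100K(\tfrac5{14})\cdot0.823\,d^2/D\le28&&(m=1,3,\dots),\\
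 D\zeta_{d-2}(3)&\le1.84+K(\tfrac12)\,28^2/D\le4.2.
\end{align*}
For every $d\ge4$, since $K(1/14)<9/4$ and $K(1/5)=45/16$,
\[
 \zeta_{d-2}(2)\le\tfrac94(d-3)\zeta_{d-4}(3)^2+\tfrac{45}{16}\zeta_{d-3}(3)^2.
\]
Together with \eqref{eq:table}, these bounds show that Lemma \ref{lem:three} applies with
\[
 D^2\beta^2=12.25\quad(d=4),\qquad4(d-1)\quad(5\le d\le11),\qquad5(d-1)\quad(d\ge12).
\]
Both $(d-1)/D^2$ and $(d-1)^5/D^2$ decrease for $d\ge4$. So it suffices to evaluate the
resulting bound at $d=4,5,6,12$. We find that $D^8\Delta_2$ is less than $23500$ for
$d=4$, less than $8100$ for $d=5$, and less than $6000$ for $d\ge6$.

Lemma \ref{lem:two} applies with $w^2=\frac23D^{-1/2}$, by the bounds on $\zeta_{d-4}(3)$ and
$\zeta_{d-4}(4)$ above and the inequalities $26(d-4)^2\le D\le\frac49((d-1)^2+5)^2$. Hence
$D^8\Delta_1\le16(4/3)^{16}<1600$.

On the other side,
\[
 D^8T=8\binom{d-1}3\rho^8-8\binom d3.
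\]
By substitution this exceeds $30000$ for $d=4$, $14000$ for $d=5$, and $8300$ for
$6\le d\le11$. For $n=d-2\ge10$ we use $\rho\ge1+3/n$ and the binomial theorem:
\[
 D^8T\ge\tfrac43(1-n^{-2})(20n^2+252n+1512+5670/n)>8300.
\]
Thus $\Delta<T$ for all $d\ge4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main} for $k\ge4$]
Put $n=2^{k-3}$ and
\[
 x=\binom{2d-1}k^{-1}=\frac{2d}{(2d-k)D},\qquad M=\tfrac98(2d-k),\qquad
 \sigma=\frac{x(Mx)^{n-1}}{h_{k-3}},\qquad\beta=\sigma\sqrt{M/3}.
\]
Since $M\ge27/4$, we have $\beta\ge3\sigma/2$. Since $x\le1/(5d^2)$ and $M\le9d/4$, we have
$\beta\le1/(100d)$.

\emph{Step 1: bounds on $\zeta_j(k)$.} Let $k\ge5$. Summing over $m=k-3,k-1,\dots$ gives
\[
 D\zeta_{d-k+1}(k)\le1+K(\tfrac1{12})\frac{(k+1)^2}D\sum_m\Lambda(m)^2
 \le1+\frac{0.6(k+1)^2d^2}D.
\]
The right side is at most $Dx$ when $0.6(k+1)^2d^2\le kD/(2d-k)$. For $k\ge6$ this follows
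from $0.6d^4\le\binom{2d}5\le\binom{2d}{k-1}$. For $k=5$ it holds at $d=7$, and hence for
all $d\ge7$. For $(k,d)=(5,6)$ the middle expression is below $1.62<Dx$. So
$\zeta_{d-k+1}(k)\le x$ whenever $k\ge5$.

For $k=4$ and $d\le8$ the same bound follows from \eqref{eq:table}. For $k=4$ and $d\ge9$,
summing over $m=3,5,\dots$ and then adding the term $m=1$ gives
\begin{align*}
 D\zeta_{d-4}(4)&\le1+\frac{10.4d^2}D\le1+\frac{15.6}{(d-1)(d-2)}\le Dx,\\
 D\zeta_{d-3}(4)&\le Dx+25K(\tfrac3{14})\Lambda(1)^2/D\le2.
\end{align*}
In all cases $\zeta_{d-k}(k)\le x$.

\emph{Step 2: the bound on $\Delta_2$.} We use \eqref{eq:P1} with $k$ lowered to $r-1$ or to
$r$, as monotonicity in $k$ permits. It gives
\begin{equation}\label{eq:weak}
 \zeta_i(r)\le r\Big/\binom{2d-2i}{r-1}\quad(3\le r\le k+1),\qquad
 \zeta_i(r)\le1\Big/\binom{2d-2i}r\quad(2\le r\le k).
\end{equation}
Hence $\zeta_i(r)\le1/14$ for $4\le r\le k+1$ and $i+r\le d+1$. Lemma \ref{lem:tree} with
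$s=k-2$ yields $\zeta_{d-2}(2)\le M\sigma^2/(2n-1)\le\beta^2$.

Next we show that $\zeta_{d-2}(3)\le\beta$. Let $k\ge5$. For $5\le r\le k+1$ and
$i+r\le d+2$, \eqref{eq:weak} again gives the bound $1/14$, with two exceptions. For $r=5$
it gives $1/6$, and for $r=6$, $k=5$ it gives $3/28$. In the proof of Lemma
\ref{lem:tree} with $s=k-3$, these affect only the last step and the one before it.
Therefore
\[
 \zeta_{d-2}(3)\le\tfrac49K(\tfrac16)\bigl(\tfrac49K(\tfrac3{28})\bigr)^2\sigma
 \le\tfrac32\sigma\le\beta.
\]
For $k=4$ we have $\sigma=Mx^2$, and \eqref{eq:sum} gives
\[
 \zeta_{d-2}(3)\le\tfrac94(d-3)x^2+K(\tfrac13)\zeta_{d-3}(4)^2.
\]
By Step 1 this is at most $(M+\frac32)x^2\le\beta$ if $d\le8$, and at most
$(M+13)x^2\le\beta$ if $d\ge9$. Lemma \ref{lem:three} now gives
$\Delta_2\le25\lceil(k+1)/2\rceil\beta^{10}$.

\emph{Step 3: the bound on $\Delta_1$.} Take $j=d-k-1$ and $w^2=\sqrt x/2$. By \eqref{eq:P2},
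\[
 \zeta_j(k+1)\le(k+1)\Lambda(k-1)/D\le(11d/6-1)/D\le w^2.
\]
The last step is a substitution for $d=5$, and follows from $D\ge4(11d/6-1)^2$ for
$d\ge6$. The other two hypotheses of Lemma \ref{lem:two} follow from $\zeta_j(k)\le x$ and
$1/x\ge\binom{2d-1}4\ge\max\{64,21(d-5)^2\}$. Hence $\Delta_1\le2^{k+1}x^{2^k}$.

\emph{Step 4: comparison with $T$.} Put $\lambda=Ex=1-k/(2d-1)$. Bernoulli's inequality
and $2d-1-k\le(k+1)(d-k)$ give $\lambda^{-2^{k-1}}\ge(d+2)/(d-k)$. Using $1/D\le x$ and
$\binom{d-1}k\ge d-k$, we get
\begin{align*}
 E^{2^k}(T-\Delta_1)&\ge2^k\binom{d-1}k\Bigl(1-\frac{d+2}{d-k}\lambda^{2^k}\Bigr)\\
 &\ge2^k\binom{d-1}k(1-\lambda^8)\ge\frac{2^{k+4}}{d+14}\binom{d-1}k.
\end{align*}
Let $N=\binom{2d+3}k$. Then $x^5E^4=x\lambda^4\le1/N$. By Step 2, it suffices to prove
\begin{equation}\label{eq:final}
 25\Bigl\lceil\frac{k+1}2\Bigr\rceil\frac{(M^5/N)^{2n}}{(3M)^5h_{k-3}^{10}}
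 <\frac{2^{k+4}}{d+14}\binom{d-1}k.
\end{equation}
The right side increases with $d$ and always exceeds $13$.

If $k\ge6$, then $N\ge\binom{2d+3}6\ge(2d)^6/720$ and
$h_{k-3}^{10}\ge63^{5n/4}\ge13^{2n}$. The function $(t-k)^5/t^6$ is maximal at $t=6k$, which
gives $M^5/(13N)\le7/k$. Since $M\ge9$, the left side of \eqref{eq:final} is at most
$25k(7/k)^{2n}/27^5<1$.

If $k=5$, the left side is $75M^{35}/(3^{15}N^8)$, which is below $11$ for $6\le d\le9$.
In general $N\ge(2d)^5/120$, and $(t-5)^{35}/t^{40}$ is maximal at $t=40$. So the left side
is always below $1300$. The right side exceeds $2600$ for $d\ge10$.

If $k=4$, the left side is $75M^{15}/(243N^4)$. For $5\le d\le11$ substitution gives
\[
\begin{array}{l|ccccccc}
 d&5&6&7&8&9&10&11\\\hline
 \text{left side}<&4&19&57&124&220&340&480\\
 \text{right side}>&13&63&182&407&779&1343&2150
\end{array}
\]
In general $N\ge(2d+1)^4/24$, and $(t-5)^{15}/t^{16}$ is maximal at $t=80$. So the left side
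is always below $2900$. The right side exceeds $3200$ for $d\ge12$. This proves
\eqref{eq:final} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}

\begin{lemma}[Size gap]\label{lem:gap}
Let $V\subseteq\Z^d$ be finite and nonempty, with $\deg_Vy\ge k$ for all $y\in V$. Then $V$
is a $k$-cube or $|V|\ge\frac32\,2^k$.
\end{lemma}

\begin{proof}
Use induction on $k$, the case $k=0$ being trivial. The two extreme layers of $V$ in a
spanned coordinate have minimum degree at least $k-1$. If neither is a $(k-1)$-cube, add
their sizes. Otherwise $V$ contains a $k$-cube $Q$. A vertex outside $Q$ has at most one
neighbor in $Q$. So $V\setminus Q$ is empty or has at least $2^{k-1}$ vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:asym}]
Since $L(k,d)$ has order $d^{k-k2^k}$, we must show that the finite clusters other than
$k$-cubes have total probability $O(d^{-k2^k-1})$. Let $J$ again be the number of
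coordinates spanned by $C$.

Suppose first that $J>d/3$, and put $j=\lceil2d/3\rceil$. The set $S_x$ avoids $m$ given
directions with probability at most $(1-k/(2d))^m\le(1-1/d)^m$. By Theorems \ref{thm:A1}
and \ref{thm:A2}, the cluster of a vertex inside its $j$-fiber is infinite with
probability at least $1-dp_c(j)$. This exceeds $1/5$ for large $d$. Exploring as in
Lemma \ref{lem:entrance}, we get
\[
 \PP(|C|<\infty,\ |\pi_jC|\ge d/10)\le(4/5)^{d/10}.
\]
Given $J$ and finiteness of $C$, the spanned coordinates form a uniform $J$-set. If
$J>d/3$ and $d$ is large, Chebyshev's inequality shows that with probability at least
$1/2$ this set contains $d/10$ or more of the first $d-j$ coordinates. In that case
$|\pi_jC|\ge d/10$. Hence $\PP(|C|<\infty,\,J>d/3)\le2(4/5)^{d/10}$.

For smaller $J$, comparing with dimension $j$ as in Lemma \ref{lem:change} gives
\begin{equation}\label{eq:small}
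 \PP(n\le|C|<\infty,\ J=j)\le\binom dj\biggl(\frac{\binom{2j}k}{\binom{2d}k}\biggr)^n
 \le\binom dj\Bigl(\frac jd\Bigr)^{kn}.
\end{equation}
Since $|C|>J$, we may always take $n=j$, and the bound is then at most $(ej/d)^j$. Sum
over $j_0\le j\le d/3$, splitting at $j=\sqrt d$. The total is $O(d^{-j_0/2})$. We choose
$j_0=2k2^k+2$.

For each fixed $j<j_0$, let $n$ be the least size of a possible finite cluster, other
than a $k$-cube, with $J=j$. By \eqref{eq:small} the contribution is $O(d^{j-kn})$. By Lemma
\ref{lem:gap}, $n\ge\frac32\,2^k$. If $k\ge3$, then
\[
 j-kn\le-(k-1)n-1\le-k2^k-1.
\]
If $k=2$, the cluster contains a cycle. A cycle of length $2l$ spans at most $l$
coordinates, so $j\le n-l$. For $n\ge7$ this gives $j-2n\le-9$. For $n=6$ the cluster
induces a bipartite graph of minimum degree at least two with no $K_{2,3}$. Such a graph
is $K_{3,3}$ minus a matching, and so contains a $6$-cycle. Then $j\le3$, and again
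$j-2n\le-9$.
\end{proof}

\appendix
\section{The local comparison and bounds for bond percolation}\label{app}

\begin{theorem}[{\cite[Theorem 2.1 and Lemma 3.5]{BJ}}]\label{thm:A1}
Let $p\in(0,1)$. Let the vertices of $\Z^j$ choose independent, identically distributed
sets of outgoing directions. Suppose that such a set avoids each $A\subseteq\Dir_j$ with
probability at most $(1-p)^{|A|}$. Then the outgoing cluster of the origin is infinite
with probability at least $\thetab(p,j)$.
\end{theorem}

\begin{theorem}[Kesten \cite{Ke}; Duminil-Copin and Tassion \cite{DT}]\label{thm:A2}
The critical probability $p_c(j)$ of bond percolation on $\Z^j$ satisfies
$2jp_c(j)\to1$ as $j\to\infty$. For $j\ge2$ and $p>p_c(j)$,
\[
 \thetab(p,j)\ge\frac{p-p_c(j)}{p(1-p_c(j))}.
\]
\end{theorem}

\end{document}
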